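\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}
\usepackage{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hZ}{\widehat{\Z}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\htop}{h_{\mathrm{top}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Densities, entropy and measures of maximal entropy\\ of $\cB$-free Toeplitz sequences}
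\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller showed that a $\cB$-free Toeplitz sequence $\eta$ can generate a subshift of positive entropy, whether or not the $\cB$-free numbers have a density. We determine all combinations of lower density, upper density, topological entropy and simplex of measures of maximal entropy that occur for such sequences. In particular, every entropy in $[0,1)$ and every metrizable Bauer simplex occurs, so $\cB$-free subshifts need not be intrinsically ergodic. We also find the sharp bound for the entropy of a measure for which $\eta$ is quasi-generic. The proofs rest on a description of the ergodic measures that is valid for every set $\cB$. It shows that the entropy of a $\cB$-free subshift always equals the upper Banach density of the set of multiples minus its lower density, and that zero entropy implies unique ergodicity.
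\end{abstract}

\section{Introduction}

Let $\cB\subseteq\N\setminus\{1\}$. We write $\cM_\cB:=\bigcup_{b\in\cB}b\Z$ for its set of multiples, $\cF_\cB:=\Z\setminus\cM_\cB$ for the $\cB$-free numbers, and $X_\eta\subseteq\{0,1\}^\Z$ for the orbit closure of $\eta:=1_{\cF_\cB}$ under the left shift $S$. The lower and upper densities $\dl$ and $\du$ are taken along the intervals $[1,N]$, and
\[
d^*(\cM_\cB):=\lim_{N\to\infty}\max_{a\in\Z}N^{-1}\card(\cM_\cB\cap[a,a+N))
\]
is the upper Banach density. Besicovitch \cite{Bes} discovered that $\dl(\cM_\cB)<\du(\cM_\cB)$ is possible. The dynamics of $(X_\eta,S)$ for general $\cB$ is developed in \cite{DKKL,KKL}.

The sequence $\eta$ is a \emph{Toeplitz sequence} if every $n\in\Z$ lies in a progression $n+q\Z$, $q\in\N$, on which $\eta$ is constant. It is \emph{irregular} if, in addition, the proportion of residue classes modulo $q$ on which $\eta$ is constant is bounded away from $1$, uniformly in $q$. Keller \cite[Thm.~1]{Kel} constructed sets $\cB$ for which $\eta$ is an irregular Toeplitz sequence and $X_\eta$ carries a measure of positive entropy. In one version of his construction $\cM_\cB$ has a density. In the other it has none, and $\eta$ is \emph{quasi-generic} for a measure of positive entropy, which means that this measure is a limit point of $N^{-1}\sum_{n=1}^N\delta_{S^n\eta}$. His argument gives lower bounds for these entropies. It does not identify their values or the other invariant measures.

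Our first theorem says exactly what is possible. Entropies are taken to base $2$, and $\cE_{\max}$ denotes the set of ergodic measures of maximal entropy on $X_\eta$, with the weak topology.

\begin{theorem}\label{theo:1}
Let $\alpha,\beta,h$ be real numbers and let $K$ be a non-empty compact metrizable space. A non-empty set $\cB\subseteq\N\setminus\{1\}$ such that
\begin{compactenum}[i)]
\item $\eta=1_{\cF_\cB}$ is a Toeplitz sequence,
\item $\dl(\cF_\cB)=\alpha$ and $\du(\cF_\cB)=\beta$,
\item $\htop(X_\eta)=h$, and
\item $\cE_{\max}$ is homeomorphic to $K$
\end{compactenum}
exists if and only if
\begin{equation}\label{eq:range}
0\le\beta-\alpha\le h<\beta<1
\end{equation}
and $K$ is a single point in the case $h=\beta-\alpha$. Whenever such a set exists, it can be chosen so that $\eta$ is irregular.
\end{theorem}

The second theorem is the sharp form of Keller's statement on quasi-genericity. Let $\Phi(s):=-s\log_2s-(1-s)\log_2(1-s)$.

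\begin{theorem}\label{theo:2}
Suppose that \eqref{eq:range} holds with $h>0$, and put $h_*:=h\,\Phi\big(\min\{\frac12,\frac{\beta-\alpha}{h}\}\big)$. Consider the sets $\cB$ with $\dl(\cF_\cB)=\alpha$, $\du(\cF_\cB)=\beta$ and $\htop(X_\eta)=h$.
\begin{compactenum}[i)]
\item For each of them, every measure for which $\eta$ is quasi-generic has entropy at most $h_*$.
\item For at least one of them, $\eta$ is an irregular Toeplitz sequence and is quasi-generic for ergodic measures of every entropy in $[0,h_*]$.
\end{compactenum}
In particular, $\eta$ can be quasi-generic for a measure of maximal entropy if and only if $h\le2(\beta-\alpha)$.
\end{theorem}

The restrictions in these two theorems come from a description of all ergodic measures on $X_\eta$ (Proposition~\ref{prop:measures}), which needs no hypothesis on $\cB$. Its main consequences are the following.

\begin{theorem}\label{theo:3}
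Let $\cB\subseteq\N\setminus\{1\}$ be arbitrary.
\begin{compactenum}[i)]
\item $\htop(X_\eta)=d^*(\cM_\cB)-\dl(\cM_\cB)$.
\item Every number in $[0,\htop(X_\eta)]$ is the entropy of an ergodic measure on $X_\eta$, and $X_\eta$ is uniquely ergodic if and only if $\htop(X_\eta)=0$.
\item $\cE_{\max}$ is compact.
\item The measure of maximal entropy is unique if $\du(\cM_\cB)=d^*(\cM_\cB)$, and also if $\eta$ is quasi-generic for some measure of maximal entropy.
\end{compactenum}
\end{theorem}

By iii), the compactness of $K$ in Theorem~\ref{theo:1} is no restriction. Thus the simplices of measures of maximal entropy of $\cB$-free Toeplitz subshifts are exactly the metrizable Bauer simplices, i.e.\ the simplices of probability measures on compact metrizable spaces.

\begin{remark}
The closest earlier results are due to Dymek, Ku\l{}aga-Przymus and Sell \cite{DKS}, see also \cite{KLR}. The unique minimal subset of $X_\eta$ is generated by a Toeplitz sequence $\eta^*$. When $\eta^*$ is regular, they describe all invariant measures on $X_\eta$, as conjectured in \cite{KelHer}, and prove that the measure of maximal entropy is unique. They compute $\htop(X_\eta)$ when $X_{\eta^*}$ is uniquely ergodic \cite[Thm.~F]{DKS}. If $\eta$ is itself Toeplitz, then $\eta^*=\eta$, so these hypotheses exclude all Toeplitz examples of positive entropy. The hereditary closure of $X_\eta$ has a unique measure of maximal entropy for every $\cB$ \cite[Thm.~J]{DKKL}. To our knowledge, Theorem~\ref{theo:1} gives the first examples in which $X_\eta$ has more than one.
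\end{remark}

\begin{remark}
A general Toeplitz subshift can have any metrizable Choquet simplex as its set of invariant measures \cite{Dow}. By Theorem~\ref{theo:3}ii), a $\cB$-free subshift has either one ergodic measure or a continuum of them. In particular, no $\cB$-free Toeplitz subshift of zero entropy has two invariant measures. This answers, for $\eta=\eta^*$, the question stated after Corollary~G in \cite{DKS}. We do not classify the simplices of all invariant measures up to affine homeomorphism.
\end{remark}

Section~\ref{sec:erasable} introduces erasable sets, our main tool. Section~\ref{sec:theo3} contains the proof of Theorem~\ref{theo:3}. The examples are constructed in Section~\ref{sec:construction}, and their entropy is computed in Section~\ref{sec:entropy}, where Theorems~\ref{theo:1} and~\ref{theo:2} are proved. One lemma, a refinement of Besicovitch's intervals, is proved separately in Section~\ref{sec:blocks}.

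\section{Erasable sets}\label{sec:erasable}

In this section and the next, $\cB$ is arbitrary. We regard $\Z$ as a dense subring of $\hZ=\prod_p\Z_p$, and denote by $m$ the Haar probability measure and by $v_p$ the $p$-adic valuation. For $s,t\in\hZ$, the relation $s\mid t$ means that $v_p(s)\le v_p(t)$ for all $p$. A subset of $\hZ$ is \emph{increasing} if it contains all multiples of its elements. Put
\[
M:=\bigcup_{b\in\cB}b\hZ\qquad\text{and}\qquad W:=\hZ\setminus M .
\]
Then $M$ is open and increasing, and $W\cap\Z=\cF_\cB$. The theorem of Davenport and Erd\H{o}s \cite{DE} states that
\begin{equation}\label{eq:DE}
\dl(\cM_\cB)=\lim_{j\to\infty}d(\cM_{\cB\cap[1,j]})=m(M).
\end{equation}

\begin{lemma}\label{lem:DE}
Let $\Gamma=r+L\hZ$ with $L\in\N$, and let $F\subseteq\Z$ be finite. If $m\{u\in\Gamma:u+F\subseteq W\}>0$, then $u+F\subseteq\cF_\cB$ for some integer $u\in\Gamma$.
\end{lemma}
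\begin{proof}
Call this measure $\varepsilon$. The integers $u\in\Gamma$ with $u+F\subseteq\cF_{\cB\cap[1,j]}$ form a periodic set of density at least $\varepsilon$. Along a sequence of intervals $[1,N_i]$ that realizes $\dl(\cM_\cB)$, the set $\cM_\cB\setminus\cM_{\cB\cap[1,j]}$ has density less than $\varepsilon/(1+\card F)$ if $j$ is large, by \eqref{eq:DE}. So it cannot meet $u+F$ for all of these $u$.
\end{proof}

Let $\hX$ be the closure of $\{(n,S^n\eta):n\in\Z\}$ in $\hZ\times\{0,1\}^\Z$. It is invariant under $\hS(t,x):=(t+1,Sx)$ and projects onto $X_\eta$. For a Borel set $A\subseteq W$ let
\[
\hX_A:=\{(t,x)\in\hZ\times\{0,1\}^\Z:\ 1_{W\setminus A}(t+n)\le x_n\le1_W(t+n)\text{ for all }n\in\Z\}.
\]
Since $W$ is closed, $\hX\subseteq\hX_W$. We call $A$ \emph{erasable} if, for $m$-a.e.\ $t$, every $x$ with $(t,x)\in\hX_A$ satisfies $(t,x)\in\hX$. This property passes to Borel subsets and is not affected by null sets. For the particular set $A=W\setminus\overline{\operatorname{int}W}$, such two-sided bounds were introduced in \cite{KelHer}. That set is empty in the Toeplitz case, so we need another source of erasable sets.

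For a finite interval $I\subseteq\Z$ consider the measure $\sigma_I:=(\card I)^{-1}\sum_{n\in I\cap\cM_\cB}\delta_n$ on $\hZ$. If $\card I_i\to\infty$ and $\sigma_{I_i}$ converges weakly, the limit is dominated by $m$. So it equals $f\cdot m$ with $0\le f\le1$, and $f=1$ a.e.\ on $M$. We call $f$ a \emph{profile}, and an \emph{initial profile} if the intervals can be taken of the form $[1,N_i]$. For functions with values in $[0,1]$, weak convergence of the measures $f\cdot m$ is the same as weak* convergence in $L^\infty(m)$. By a diagonal argument the set of profiles is weak* compact, and
\begin{equation}\label{eq:max-profile}
d^*(\cM_\cB)=\max_{f\text{ profile}}\int f\,dm,\qquad
\du(\cM_\cB)=\max_{g\text{ initial profile}}\int g\,dm .
\end{equation}
Write $f_q(s)$ for the mean of $f$ over $s+q!\,\hZ$, and define
\[
f_q^+(t):=\max\{f_q(s):\gcd(s,q!)\mid t\},\qquad
U_f:=\{t\in\hZ:\liminf_{q\to\infty}f_q^+(t)>0\}.
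\]
The Borel set $U_f$ is increasing. As $f_q^+\ge f_q$, the martingale convergence theorem shows that it contains $\{f>0\}$ up to a null set.

\begin{proposition}\label{prop:key}
If $f$ is a profile and $g$ is an initial profile, then $W\cap(U_f\cup U_g)$ is erasable. In particular, $W\cap U_f$ and $W\cap\{f>0\}$ are erasable for every profile $f$.
\end{proposition}

\begin{proof}
Let $A:=W\cap(U_f\cup U_g)$. Almost every $t$ satisfies $(1_W)_q(t+n)\to1_W(t+n)$ for all $n\in\Z$. Fix such a $t$, a sequence $x$ with $(t,x)\in\hX_A$, and $N\in\N$. Put
\[
E:=\{n\in[-N,N]:t+n\in W,\ x_n=0\},\qquad F:=\{n\in[-N,N]:x_n=1\}.
\]
Then $t+E\subseteq A$ and $t+F\subseteq W$. Hence there is $\delta\in(0,1)$ such that the following holds for all large $q$, where $L:=q!$:
\begin{compactenum}[(a)]
\item $\max\{f_q^+(t+n),g_q^+(t+n)\}>\delta$ for $n\in E$,
\item $(1_W)_q(t+n)>1-\frac1{2N+1}$ for $n\in F$,
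\item if $|n|\le N$ and $t+n\in M$, then some $b\in\cB$ divides both $t+n$ and $L$,
\item $q\ge4N$ and $3(\card E)^2/q<\delta^{\card E}$.
\end{compactenum}
We will find an integer $u\in t+L\hZ$ with $u+E\subseteq\cM_\cB$ and $u+F\subseteq\cF_\cB$. By (c), $S^u\eta$ then agrees with $x$ on $[-N,N]$. As $N$ and $q$ are arbitrarily large, this gives $(t,x)\in\hX$.

\smallskip\noindent
\emph{Step 1. There are $b_n\in\cB$ $(n\in E)$ such that $\gcd(b_n,L)\mid t+n$ and no prime $p>q$ divides $b_n$ for two different indices $n$.}

Take a long interval $I$ from the sequence that defines $g$, so that $I$ starts at $1$. Take a longer interval $J$ from the sequence that defines $f$. If $I$ is long enough, (a) provides for each $n\in E$ an integer $s_n$ with $\gcd(s_n,L)\mid t+n$ and an interval $I_n\in\{I,J\}$ such that a proportion greater than $\delta$ of $I_n\cap(s_n+L\Z)$ lies in $\cM_\cB$. Choose $a_n$ uniformly at random from $I_n\cap(s_n+L\Z)$, independently for $n\in E$. With probability at least $\delta^{\card E}$, all $a_n$ belong to $\cM_\cB$.

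Let $n\ne n'$ and $R:=\min\{\card I_n,\card I_{n'}\}$. If $a_n\ne a_{n'}$, every common prime factor of these numbers is at most $R$. Indeed, either one of them lies in $I=[1,R]$, or both lie in $J$ and differ by less than $R$. A prime $p>q$ is coprime to $L$, so it divides each of $a_n,a_{n'}$ with probability at most $1/p+1/\lfloor R/L\rfloor$. Therefore the probability of a common prime factor $p>q$ is at most
\[
\frac1{\lfloor R/L\rfloor}+\sum_{q<p\le R}\Big(\frac1p+\frac1{\lfloor R/L\rfloor}\Big)^2
\le\frac2q+\frac{3R}{\lfloor R/L\rfloor^2}\le\frac3q,
\]
if $I$ is long enough. By (d), there is a choice for which all $a_n$ lie in $\cM_\cB$ and no two have a common prime factor $p>q$. Let $b_n\in\cB$ divide $a_n$. Then $\gcd(b_n,L)$ divides $\gcd(a_n,L)=\gcd(s_n,L)$ and hence $t+n$.

\smallskip\noindent
\emph{Step 2. The set $\Gamma:=\{u\in t+L\hZ:\ b_n\mid u+n\text{ for all }n\in E\}$ is a non-empty residue class, and for every $n'\in F$}
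\begin{equation}\label{eq:monotone}
m\{u\in\Gamma:u+n'\in W\}\ge(1_W)_q(t+n')\,m(\Gamma).
\end{equation}

The set $\Gamma$ is a product of sets $\Gamma_p\subseteq t_p+L\Z_p$. Call $n\in E$ \emph{critical at $p$} if $v_p(b_n)>v_p(L)$. If $n$ is not critical at $p$, the condition $v_p(u+n)\ge v_p(b_n)$ holds on all of $t_p+L\Z_p$. If $n$ is critical at $p$, then $t_p+L\Z_p=-n+L\Z_p$. Both statements follow from $\gcd(b_n,L)\mid t+n$.

At most one $n$ is critical at a given $p$. For $p>q$ this is Step~1. For $p\le q$, two critical indices would satisfy $v_p(n-n')\ge v_p(L)$, whereas $q\ge4N$ implies $p(n-n')\mid L$. So $\Gamma_p=-n+b_n\Z_p$ if $n$ is critical at $p$, which happens for finitely many $p$, and $\Gamma_p=t_p+L\Z_p$ for all other $p$. This proves the first claim.

Let $u$ be uniformly distributed on $t+L\hZ$. At each prime with a critical index, replace $u_p$ by an independent uniform element of $\Gamma_p$. The resulting point $u'$ is uniformly distributed on $\Gamma$. If $n$ is critical at $p$ and $n'\in F$, then $v_p(n'-n)\le v_p(L)<v_p(b_n)$, so
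\[
v_p(u'+n')=v_p(n'-n)\le v_p(u+n').
\]
Thus $u'+n'\mid u+n'$. As $W$ contains all divisors of its elements, $u+n'\in W$ implies $u'+n'\in W$. This proves \eqref{eq:monotone}.

\smallskip
By (b) and \eqref{eq:monotone}, the set $\{u\in\Gamma:u+F\subseteq W\}$ has positive measure. Lemma~\ref{lem:DE} now provides the integer $u$.
\end{proof}

\section{Proof of Theorem~\ref{theo:3}}\label{sec:theo3}

Let $\rho$ be an $\hS$-invariant probability measure on $\hX_W$, with second marginal $\mu$. Its first marginal is $m$. Put $f_\rho(t):=\rho(x_0=0\mid t)$, so that $f_\rho=1$ a.e.\ on $M$. The rotation of $\hZ$ has entropy zero, so the standard formula for the entropy relative to a factor (see e.g.\ \cite{DowBook}) gives
\begin{equation}\label{eq:entropy}
h_\mu(S)=H_\rho(x_0\mid t,x_{-1},x_{-2},\dots)\le H_\rho(x_0\mid t)=\int_W\Phi(f_\rho)\,dm\le m(W\cap\{f_\rho>0\}).
\end{equation}
For a Borel set $A\subseteq W$ and $\theta\in[0,1]$, let $\mu_{A,\theta}$ be the law of the sequence
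\begin{equation}\label{eq:muA}
x_n=1_W(t+n)-1_A(t+n)\,y_n\qquad(n\in\Z).
\end{equation}
Here $t$ has law $m$, and the $y_n\in\{0,1\}$ equal $1$ with probability $\theta$, independently of each other and of $t$. The joint law of $(t,x)$ is ergodic, because it is a factor of the product of an ergodic rotation and a Bernoulli shift. The $x_n$ are conditionally independent given $t$, so $\mu_{A,\theta}$ has entropy $m(A)\Phi(\theta)$. If $m(A)=0$, then $\mu_{A,\theta}$ is the Mirsky measure.

From now on we identify sets that differ by a null set, and use the metric $m(A\triangle A')$.

\begin{lemma}\label{lem:translate}
Let $F,F':\hZ\to[0,1]$ be Borel functions that are non-increasing with respect to divisibility. If $F'=F(\cdot+z)$ a.e.\ for some $z\in\hZ$, then $F'=F$ a.e.
\end{lemma}
\begin{proof}
Fix a prime $p$ and write $t=(t_p,t')$, $z=(z_p,z')$. For a.e.\ $t'$ we have $F'(\cdot,t'-z')=F(\cdot+z_p,t')$ a.e.\ on $\Z_p$, so $F'(\cdot,t'-z')$ and $F(\cdot,t')$ have the same distribution. Both are non-increasing functions of $v_p(t_p)$. Hence their superlevel sets are nested and of equal measure, and the two functions agree a.e. So $F$ is a.e.\ invariant under translation by $(z_p,0)$. The translations that fix $F$ in $L^1(m)$ form a closed group, which therefore contains $z$.
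\end{proof}

\begin{proposition}\label{prop:measures}
\begin{compactenum}[a)]
\item An ergodic measure $\mu$ on $\{0,1\}^\Z$ is carried by $X_\eta$ if and only if it is the second marginal of an $\hS$-invariant probability measure on $\hX_A$ for some erasable set $A$.
\item $\htop(X_\eta)=\max\{m(A):A\text{ erasable}\}=d^*(\cM_\cB)-\dl(\cM_\cB)$.
\item The family $\cA_{\max}$ of erasable sets of maximal measure is compact, and $A\mapsto\mu_{A,1/2}$ is a homeomorphism from $\cA_{\max}$ onto $\cE_{\max}$.
\end{compactenum}
\end{proposition}

\begin{proof}
We first show that $f_\rho$ is a profile for every ergodic $\rho$ on $\hX$. Let $(t,x)\in\hX$ be generic for $\rho$, so that $R^{-1}\sum_{n=0}^{R-1}(1-x_n)\delta_{t+n}\to f_\rho\cdot m$. For each $R$ there is an integer $a_R\in t+R!\,\hZ$ with $\eta_{a_R+n}=x_n$ for $0\le n<R$. Then $\sigma_{[a_R,a_R+R)}\to f_\rho\cdot m$, as claimed. Applying this to the law of $(t,x)$ in \eqref{eq:muA} with $\theta=1$, we see that
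\begin{equation}\label{eq:indicator}
1_{M\cup A}\text{ is a profile whenever $A$ is erasable.}
\end{equation}

a)\; An ergodic $\mu$ on $X_\eta$ lifts to an ergodic $\rho$ on $\hX$. This measure is carried by $\hX_A$ with $A=W\cap\{f_\rho>0\}$, and $A$ is erasable by Proposition~\ref{prop:key}. Conversely, if $A$ is erasable, an invariant measure on $\hX_A$ is carried by $\hX$, because its first marginal is $m$.

b)\; Let $h$ be the supremum of the measures of erasable sets. By the proof of a), by \eqref{eq:entropy} and by the variational principle, $\htop(X_\eta)\le h$. The measures $\mu_{A,1/2}$ give the reverse inequality. By \eqref{eq:indicator} and \eqref{eq:max-profile}, $h\le d^*(\cM_\cB)-m(M)$. If $f$ is a profile with integral $d^*(\cM_\cB)$, the erasable set $W\cap\{f>0\}$ has measure at least $\int_Wf\,dm=d^*(\cM_\cB)-m(M)$. Now use \eqref{eq:DE}.

c)\; For $A\in\cA_{\max}$ we have $\mu_{A,1/2}\in\cE_{\max}$. Conversely, let $\mu\in\cE_{\max}$, and take $\rho$ and $A$ as in a). Then $m(A)=h$ and equality holds throughout \eqref{eq:entropy}. So $f_\rho=\frac12$ a.e.\ on $A$, and $x_0$ is conditionally independent of its past given $t$. By invariance, all $x_n$ are conditionally independent given $t$, so $\mu=\mu_{A,1/2}$.

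Given $A_i\in\cA_{\max}$, pass to a subsequence such that the profiles $1_{M\cup A_i}$ converge weak* to a profile $f$. Then $\int_Wf\,dm=h$, while the erasable set $A:=W\cap\{f>0\}$ has measure at most $h$. Hence $f=1_{M\cup A}$ and $A\in\cA_{\max}$. Moreover $m(A_i\cap A)\to h$, so $A_i\to A$. Thus $\cA_{\max}$ is compact.

The probabilities of a word of length $n$ under $\mu_{A,1/2}$ and $\mu_{A',1/2}$ differ by at most $n\,m(A\triangle A')$, so the map is continuous. It remains to prove injectivity. Let $A\in\cA_{\max}$ and $f:=1_{M\cup A}$. The erasable set $W\cap U_f$ contains $A$, so we may take $A=W\cap U_f$. Then $F_A:=1_W-\frac121_A$ is non-increasing with respect to divisibility. By the ergodic theorem, for $\mu_{A,1/2}$-a.e.\ $x$ the measures $R^{-1}\sum_{n=1}^Rx_n\delta_n$ converge to a translate of $F_A\cdot m$. So $\mu_{A,1/2}=\mu_{A',1/2}$ implies that $F_{A'}$ is a.e.\ a translate of $F_A$, and Lemma~\ref{lem:translate} gives $A=A'$.
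\end{proof}

Suppose that $\eta$ is quasi-generic for $\mu$. Along a suitable subsequence, $N^{-1}\sum_{n=1}^N\delta_{(n,S^n\eta)}$ converges to a measure $\rho$ with second marginal $\mu$, and $f_\rho$ is an initial profile. So \eqref{eq:entropy} gives
\begin{equation}\label{eq:qg}
h_\mu(S)\le\int_W\Phi(g)\,dm\le m(W\cap\{g>0\})\quad\text{for some initial profile }g.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:3}]
Assertions i) and iii) are contained in Proposition~\ref{prop:measures}. Let $h:=\htop(X_\eta)$.

ii)\; For $A\in\cA_{\max}$, the entropies of the ergodic measures $\mu_{A,\theta}$ fill $[0,h]$. If $h=0$, all erasable sets are null, and the Mirsky measure is the only ergodic measure by Proposition~\ref{prop:measures}a).

iv)\; There is an initial profile $g$ such that $A_0:=W\cap\{g>0\}$ has measure at least $h$. Under the first hypothesis this follows from \eqref{eq:max-profile} and i), and under the second one from \eqref{eq:qg}. If $A$ is erasable, so is $A\cup A_0$, by \eqref{eq:indicator} and Proposition~\ref{prop:key}. Hence $m(A\cup A_0)\le h$ and $A\subseteq A_0$. Thus $\cA_{\max}=\{A_0\}$.
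\end{proof}

\section{$\cB$-free Toeplitz sequences with prescribed densities}\label{sec:construction}

Fix $\alpha,\beta,h$ satisfying \eqref{eq:range}, a number $c\in[\beta-\alpha,h]$, and a non-empty compact subset $K$ of the Hilbert cube $[0,1]^\N$. If $c=h$, we require $K=\{0\}$. Choose $\theta\in[0,1]$ with $\theta c=\beta-\alpha$, and $\delta>0$ with
\begin{equation}\label{eq:delta}
10\delta<\beta-h,\qquad\text{and}\qquad10\delta<h-c\ \text{ if }c<h .
\end{equation}

Since $\sum_p1/p=\infty$, we can choose pairwise disjoint sets of primes $\cR,\cR',P_1,P_2,\dots$ as follows. The sums of reciprocals over $\cR$ and over $\cR'$ diverge. The sets $P_j$ are finite and, with $Q_j:=\prod_{p\in P_j}p$,
\[
\sum_{j=1}^\infty\Big(\frac1{Q_j}+\prod_{p\in P_j}\Big(1-\frac1p\Big)\Big)<\delta .
\]
Put
\[
C:=\{t\in\hZ:\gcd(t,Q_j)>1\text{ for all }j\},\qquad V:=\bigcup_jQ_j\hZ .
\]
The set $C$ is closed and increasing, and it contains no integer other than $0$. Moreover $m(\hZ\setminus C)+m(V)<\delta$. The use of such sets $P_j$ and of their products goes back to \cite[Ex.~4.2]{KKL}. In \cite[Sec.~2]{Kel}, large common divisors prevent multiples of two large elements of $\cB$ from lying close together. We will use this effect to separate different steps of our construction.

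Enumerate $\cR=\{r_1,r_2,\dots\}$ and let $\psi(t):=\sum_{r_i\mid t}3^{-i}$. Each value of $\psi$ is taken with probability at most $\prod_i(1-1/r_i)=0$. So $\xi(t):=m\{\psi\le\psi(t)\}$ is continuous, non-decreasing with respect to divisibility, and uniformly distributed on $[0,1]$. Define $\zeta$ in the same way from $\cR'$. Then $\xi$, $\zeta$ and $1_{C\setminus V}$ are independent. For $s\ge0$, $\kappa\in[0,1]^\N$ and $z\in[0,1]$ let
\[
\chi_\kappa(z):=\delta\sum_{i=1}^\infty2^{-i}\kappa_iz^i,\qquad
Y(s,\kappa):=C\cap\{\xi+\chi_\kappa(\zeta)\ge s\},\qquad Y(s):=Y(s,0).
\]
These sets are closed and increasing. The set of triples $(t,s,\kappa)$ with $t\in Y(s,\kappa)$ is closed, and
\begin{equation}\label{eq:continuity}
m\big(Y(s,\kappa)\triangle Y(s',\kappa')\big)\le|s-s'|+\|\chi_\kappa-\chi_{\kappa'}\|_\infty .
\end{equation}
For a closed increasing set $Y$ and $L\in\N$, write
\[
D(Y,L):=\{\gcd(y,L):y\in Y\},\qquad Y[L]:=Y+L\hZ=\bigcup_{d\in D(Y,L)}d\hZ .
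\]
The sets $Y[n!]$ decrease to $Y$ as $n\to\infty$.

The last ingredient replaces Besicovitch's intervals. It is proved in Section~\ref{sec:blocks}.

\begin{lemma}\label{lem:blocks}
Let $k\ge2$ and $L\ge1$ be integers, $\vartheta\in[0,1]$ and $\varepsilon>0$. For every sufficiently large $N$ there is a set $G$ of integers in $(N/k,N]$ with the following properties.
\begin{compactenum}[a)]
\item $\cM_G\cap[1,N]=G$.
\item If $n$ is uniformly distributed on $[1,N]$, the law of $(n\bmod L,1_G(n+1),\dots,1_G(n+k))$ is within total variation distance $2/k$ of the product of the uniform law on $\Z/L\Z$ and $k$ Bernoulli laws with mean $\vartheta$.
\item $\card(\cM_G\cap[1,X]\cap(r+L\Z))\le(\vartheta+1/k)X/L$ for all $r\in\Z$ and $X\ge N/k$.
\item $d(\cM_G)<\varepsilon$.
\end{compactenum}
\end{lemma}

We construct finite sets $\cB_1,\cB_2,\dots$ and put $\cB:=\bigcup_k\cB_k$. Let $W_k$ be the set of points of $\hZ$ with no divisor in $\cB_1\cup\dots\cup\cB_k$, so that $W_0=\hZ$. We will keep $m(W_k)>\beta$ for all $k$. Step $k$ is of \emph{type} I, II, III or IV according as $k\equiv1,2,3$ or $0$ modulo $4$. The four types are responsible for the upper density, the lower density, the entropy and the irregularity, respectively. Fix numbers $\theta_k\in[0,\theta]$, indexed by the steps of type II, that have every point of $[0,\theta]$ as a limit point. Likewise fix points $\kappa_k\in K$, indexed by the steps of type III, that have every point of $K$ as a limit point.

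In step $k$, let $\varepsilon_k:=m(W_{k-1})-\beta>0$. First choose a closed increasing set $Y_k\subseteq C$ according to the type:
\begin{compactenum}[(I)]
\item $Y_k=Y(s_k)$ with $s_k\in[0,1]$ and $\beta<m(W_{k-1}\setminus Y_k)<\beta+\min\{\varepsilon_k,1/k\}$;
\item $Y_k=Y(u_k)$ with $u_k\in[0,1]$ and $m(W_{k-1}\cap Y_k)=c$;
\item $Y_k=Y(w_k,\kappa_k)$ with $w_k\in[0,2]$ and $m(W_{k-1}\cap Y_k)=h$;
\item $Y_k=C$.
\end{compactenum}
These choices are possible by \eqref{eq:continuity} and the intermediate value theorem. Indeed, $Y(1)$ and $Y(2,\kappa)$ are null sets, while $Y(0,\kappa)=C$, $m(W_{k-1}\setminus C)<\delta<\beta$ and $m(W_{k-1}\cap C)>\beta-\delta>h\ge c$.

Next take $L_k=n_k!$, where $n_k>n_{k-1}$ (and $n_0=1$) is so large that
\begin{compactenum}[(A)]
\item $L_k$ is a multiple of $Q_1\cdots Q_k$ and of all elements of $\cB_1\cup\dots\cup\cB_{k-1}$,
\item $|\xi(t)-\xi(t')|\le\delta$ whenever $t-t'\in L_k\hZ$,
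\item $m(Y_k[L_k]\setminus Y_k)<1/k$, and for type I also $m(W_{k-1}\setminus Y_k[L_k])>\beta$,
\item $C[L_k]\cap[1,N_i]=\emptyset$ for the numbers $N_i$ chosen in the earlier steps of type II.
\end{compactenum}
Finally define $\cB_k$.
\begin{compactitem}[-]
\item Type I: $\cB_k:=D(Y_k,L_k)$.
\item Type II: apply Lemma~\ref{lem:blocks} to $k,L_k,\theta_k,\varepsilon_k$ with some large $N_k\ge k^2L_k$. Call the resulting set $G_k$, and let $\cB_k:=G_k\cap Y_k[L_k]$.
\item Types III and IV: choose a set $J_k$ of indices with $\min P_j>n_k$ for $j\in J_k$ and $\sum_{j\in J_k}1/Q_j<\varepsilon_k$. We take $\card J_k=L_k$ for type III and $\card J_k=1$ for type IV. Let $\cB_k:=\{dQ_j:d\in D(Y_k,L_k),\ j\in J_k\}$.
\end{compactitem}
In all cases $m(W_k)>\beta$, so the induction continues. Moreover
\begin{equation}\label{eq:inside}
b\hZ\subseteq Y_k[L_k]\subseteq C[L_k]\qquad\text{for all }b\in\cB_k .
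\end{equation}
In particular $1\notin\cB$, by (A). The steps of type I force $m(W)=\beta$, so $\cB\neq\emptyset$ and $\du(\cF_\cB)=\beta$ by \eqref{eq:DE}.

\begin{lemma}\label{lem:toeplitz}
$\eta$ is an irregular Toeplitz sequence.
\end{lemma}
\begin{proof}
If $b\in\cB$ divides $n$, then $\eta$ vanishes on $n+b\Z$. If $n\in\cF_\cB$, then $n\ne0$, so $\gcd(n,Q_j)=1$ for some $j$. By (A) and \eqref{eq:inside}, the elements of $\cB_k$ divide $L_j$ if $k<j$, and have a prime factor in $P_j$ if $k\ge j$. As $Q_j\mid L_j$, it follows that $n+L_j\Z\subseteq\cF_\cB$.

Suppose that a residue class modulo $q$ meets $C\cap W$ in positive measure. By Lemma~\ref{lem:DE} it contains a $\cB$-free integer. Take $t\in C$ in this class and a step $k$ of type IV with $q\mid L_k$, and write $J_k=\{j\}$. There is an integer in $t+L_k\hZ$ divisible by $Q_j$, and it is a multiple of $\gcd(t,L_k)Q_j\in\cB$. So $\eta$ is not constant on the class. For every $q$, the proportion of such classes is at least $m(C\cap W)>\beta-\delta>0$.
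\end{proof}

Put $s_*:=\inf_ks_k$, $u_*:=\liminf_ku_k$, $A_*:=W\cap Y(u_*)$ and $\gamma:=\beta-c$.

\begin{lemma}\label{lem:parameters}
\begin{compactenum}[a)]
\item $m(W\cap Y(s_*))=0$.
\item $m(A_*)=c$, and $W_{k-1}\cap Y_k[L_k]\to A_*$ along the steps of type II.
\item $u_*\ge\gamma-\delta$, and $W$ contains $\{\xi<\gamma-2\delta\}\setminus V$.
\end{compactenum}
\end{lemma}
\begin{proof}
a)\; All $Y(s_k)$ lie in $M$, so $W\cap Y(s_*)\subseteq\{\xi=s_*\}$.

b)\; As $m(W_{k-1}\setminus W)\to0$, we have $m(W\cap Y(u_k))\to c$, and $m(A_*)=c$ by \eqref{eq:continuity}. The sets $W\cap Y(u_k)$ and $A_*$ are nested, so their distance tends to $0$. Now use (C).

c)\; We have $m(W_{k-1}\setminus Y(s))\le s+\delta$, and the left side exceeds $\gamma$ for $s=s_k$ in type I and for $s=u_k$ in type II. Hence $s_k,u_k>\gamma-\delta$. By (B) and \eqref{eq:inside}, the steps of types I and II remove only points with $\xi\ge\gamma-2\delta$. The other steps remove only points of $V$.
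\end{proof}

\begin{proposition}\label{prop:densities}
The sequence $\eta$ is quasi-generic for $\mu_{A_*,\vartheta}$ for every $\vartheta\in[0,\theta]$, and $\dl(\cF_\cB)=\alpha$.
\end{proposition}
\begin{proof}
Let $k$ be of type II. By (D) and \eqref{eq:inside}, later steps do not affect $[1,N_k]$. As $Y_k[L_k]$ is increasing, Lemma~\ref{lem:blocks}a) gives
\[
\eta_n=1_{W_{k-1}}(n)-1_{W_{k-1}\cap Y_k[L_k]}(n)\,1_{G_k}(n)\qquad(1\le n\le N_k).
\]
The sets $W_{k-1}$ and $Y_k[L_k]$ have period $L_k$. Compare this formula with \eqref{eq:muA}, and let $k\to\infty$ with $\theta_k\to\vartheta$. By Lemmas~\ref{lem:blocks}b) and~\ref{lem:parameters}b), the frequency of each word in $\eta_1\dots\eta_{N_k}$ tends to its $\mu_{A_*,\vartheta}$-probability. This proves the first claim. For $\vartheta=\theta$ it gives $\dl(\cF_\cB)\le\beta-\theta c=\alpha$.

For a large integer $X$, let $k$ be the last step of type II with $N_k/k\le X$. Then $X\ge kL_k$, and $k\to\infty$ as $X\to\infty$. Later steps of type II contribute no multiples in $[1,X]$. So $\cM_\cB\cap[1,X]$ is covered by the four sets
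\[
\hZ\setminus W_{k-1},\qquad \cM_{G_k}\cap W_{k-1}\cap Y_k[L_k],\qquad W_{k-1}\cap Y(s_*)[L_k],\qquad\bigcup_{j:\,\min P_j>n_k}Q_j\Z .
\]
Consider their frequencies in $[1,X]$ as $X\to\infty$. The first and third sets have period $L_k$, so their frequencies tend to $1-\beta$ and to $m(W\cap Y(s_*))=0$. By Lemma~\ref{lem:blocks}c) and (C), the second has frequency at most $(\theta+1/k)(c+1/k)$. The frequency of the fourth is at most $\sum_{\min P_j>n_k}1/Q_j$, which tends to $0$. Hence $\du(\cM_\cB)\le1-\beta+\theta c=1-\alpha$.
\end{proof}

\section{Prescribed entropy}\label{sec:entropy}

We now determine all erasable sets for the set $\cB$ just constructed. Let $\Lambda\subseteq[0,2]\times K$ be the set of limit points of the sequence $(w_k,\kappa_k)$. It is compact and projects onto $K$. For $\lambda\in\Lambda$ put $A_\lambda:=W\cap Y(\lambda)$. By \eqref{eq:continuity} and the choice of $w_k$, we have $m(A_\lambda)=h$.

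\begin{lemma}\label{lem:family}
Let $\lambda=(w,\kappa)$ and $\lambda'=(w',\kappa')$ belong to $\Lambda$. Up to null sets, $A_*\subseteq A_\lambda$, and $A_\lambda=A_{\lambda'}$ if and only if $\kappa=\kappa'$.
\end{lemma}
\begin{proof}
If $\kappa=\kappa'$, the two sets are nested and have equal measure. If $c=h$, then $K=\{0\}$ and the same is true of $A_*$ and $A_\lambda$. So assume $c<h$. We have $m(W\setminus Y(\lambda))=\beta-h$ and $0\le\chi_\kappa\le\delta$. With Lemma~\ref{lem:parameters}c) this gives
\[
\min\{\gamma-2\delta,w-\delta\}-\delta\le\beta-h\le w+\delta .
\]
Since $10\delta<\beta-h<\gamma-10\delta$ by \eqref{eq:delta}, it follows that $9\delta<w<\gamma-8\delta$. In particular $w<u_*$, so $A_*\subseteq A_\lambda$.

The functions $w-\chi_\kappa$ and $w'-\chi_{\kappa'}$ take their values in $(0,\gamma-2\delta)$. So if $t\in C\setminus V$ and $\xi(t)$ lies strictly between their values at $\zeta(t)$, then $t\in W$, and $t$ lies in exactly one of $A_\lambda,A_{\lambda'}$. By independence,
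\[
m(A_\lambda\triangle A_{\lambda'})\ge m(C\setminus V)\int_0^1|w-\chi_\kappa(z)-w'+\chi_{\kappa'}(z)|\,dz .
\]
If $\kappa\ne\kappa'$, the power series under the integral is not identically zero, so the integral is positive.
\end{proof}

\begin{lemma}\label{lem:all-erasable}
A Borel set $A\subseteq W$ is erasable if and only if $m(A\setminus A_\lambda)=0$ for some $\lambda\in\Lambda$.
\end{lemma}
\begin{proof}
Let $(w_k,\kappa_k)\to\lambda$ along a subsequence, and write $J_k=\{j_1,\dots,j_{L_k}\}$. By the Chinese remainder theorem there is $a_k\in\Z$ with $Q_{j_n}\mid a_k+n$ for $1\le n\le L_k$. As the $Q_{j_n}$ are coprime to $L_k$, every element of $Y_k[L_k]$ in the interval $I_k:=(a_k,a_k+L_k]$ belongs to $\cM_\cB$. So for each clopen set $O$ and all large $k$,
\[
\sigma_{I_k}(O)\ge m(O\cap Y_k[L_k])\ge m(O\cap Y_k).
\]
Passing to a further subsequence, we obtain a profile $f\ge1_{Y(\lambda)}$. By Proposition~\ref{prop:key}, $A_\lambda$ is erasable.

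Conversely, let $A$ be erasable. By the ergodic theorem we can choose $t$ with two properties. First, $(t,x)\in\hX$ for $x_n:=1_{W\setminus A}(t+n)$. Second, for every clopen set $O$ with $m(A\cap O)>0$ there are infinitely many $n$ with $t+n\in A\cap O$. Let $E:=\{n:t+n\in A\}$, and take integers $a_i$ with $(a_i,S^{a_i}\eta)\to(t,x)$.

For $n\in E$ and large $i$, the integer $a_i+n$ has a divisor in some set $\cB_{k(i,n)}$. We have $k(i,n)\to\infty$ as $i\to\infty$, because $t+n$ lies in each of the open sets $W_k$. After a diagonal argument we may assume that, for each $n\in E$, the type of $k(i,n)$ is eventually constant. We call it the type of $n$. By \eqref{eq:inside},
\begin{equation}\label{eq:limit}
t+n=\lim_{i\to\infty}y_i\quad\text{for suitable points }y_i\in Y_{k(i,n)} .
\end{equation}
Hence $t+n\in Y(s_*)$ if $n$ has type I, and $t+n\in Y(u_*)$ if $n$ has type II.

Let $E'$ be the set of $n\in E$ of type III or IV, and suppose that $n\ne n'$ lie in $E'$. Take $i$ so large that $k:=k(i,n)$ and $k':=k(i,n')$ have their final types and $n_k,n_{k'}>|n-n'|$. Say $k\le k'$. Then $a_i+n$ has a divisor $dQ_j\in\cB_k$ with $j\in J_k$. If $k<k'$, then $Q_j\mid L_{k'}$ by (A), so $a_i+n'\in C[L_{k'}]$ has a prime factor in $P_j$. If $k=k'$ is of type IV, then $Q_j\mid a_i+n'$. In both cases a prime greater than $n_k$ divides $n-n'$, which is impossible. So $k=k'$, and this step is of type III.

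If $E'$ has at least two elements, fix $n\in E'$ and pass to a subsequence along which $(w_{k(i,n)},\kappa_{k(i,n)})$ converges to some $\lambda\in\Lambda$. By the preceding paragraph and \eqref{eq:limit}, $t+E'\subseteq Y(\lambda)$. If $E'$ has at most one element, take any $\lambda\in\Lambda$. In either case, the closed set $Y:=Y(s_*)\cup Y(u_*)\cup Y(\lambda)$ contains $t+n$ for all but at most one $n\in E$. By the choice of $t$, $m(A\cap O)=0$ for every clopen set $O$ disjoint from $Y$. So $m(A\setminus Y)=0$. Finally, $W\cap Y=A_\lambda$ up to a null set, by Lemmas~\ref{lem:parameters}a) and~\ref{lem:family}.
\end{proof}

\begin{proposition}\label{prop:entropy}
$\htop(X_\eta)=h$, and $\cE_{\max}$ is homeomorphic to $K$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:all-erasable} and Proposition~\ref{prop:measures}b), the entropy is $h$ and $\cA_{\max}=\{A_\lambda:\lambda\in\Lambda\}$. The map $\lambda\mapsto A_\lambda$ and the projection $\Lambda\to K$ are continuous surjections from the compact space $\Lambda$ onto metrizable spaces. By Lemma~\ref{lem:family} they have the same fibres. So $\cA_{\max}$ is homeomorphic to $K$, and Proposition~\ref{prop:measures}c) applies.
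\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
Suppose that $\cB\ne\emptyset$ satisfies i)--iv). Then $\alpha\le\beta<1$. By Theorem~\ref{theo:3}i),
\[
h=d^*(\cM_\cB)-(1-\beta)\ge\du(\cM_\cB)-(1-\beta)=\beta-\alpha ,
\]
and in the case of equality $K$ is a point by Theorem~\ref{theo:3}iv). Since $\eta$ is Toeplitz and $1\in\cF_\cB$, the set $\cF_\cB$ contains a progression $1+q\Z$. So $d^*(\cM_\cB)<1$, that is, $h<\beta$.

Conversely, embed $K$ in the Hilbert cube, as $\{0\}$ if it is a point, and carry out the construction with $c=\beta-\alpha$. We have seen that $\du(\cF_\cB)=\beta$. The other claims follow from Lemma~\ref{lem:toeplitz} and Propositions~\ref{prop:densities} and~\ref{prop:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
i)\; Let $\eta$ be quasi-generic for $\mu$, and take $g$ as in \eqref{eq:qg}. The set $W\cap\{g>0\}$ is erasable, so it is contained in a subset of $W$ of measure exactly $h$. Jensen's inequality on this subset gives
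\[
h_\mu(S)\le\int_W\Phi(g)\,dm\le h\,\Phi\Big(\frac1h\int_Wg\,dm\Big)\le h_* ,
\]
because $\int_Wg\,dm\le\beta-\alpha$ by \eqref{eq:DE} and \eqref{eq:max-profile}.

ii)\; Carry out the construction with $c=h$, $K=\{0\}$ and $\theta=(\beta-\alpha)/h$. It yields an irregular Toeplitz sequence with the required densities and entropy. By Proposition~\ref{prop:densities}, $\eta$ is quasi-generic for the ergodic measures $\mu_{A_*,\vartheta}$, $0\le\vartheta\le\theta$. Their entropies $h\,\Phi(\vartheta)$ fill $[0,h_*]$.
\end{proof}

\section{On Besicovitch intervals with Bernoulli statistics}\label{sec:blocks}

It remains to prove Lemma~\ref{lem:blocks}. The set $G$ has to look random and yet be closed under multiplication within $[1,N]$. We achieve this by making membership depend on the large prime factors.

\begin{lemma}\label{lem:colouring}
Let $y\ge k\ge2$ and $L\ge1$ be integers, and let $\vartheta\in[0,1]$. There is a function $\omega:\N\to\{0,1\}$ such that $\omega(qn)=\omega(n)$ for all $q\le y$ and $n\in\N$, and such that the asymptotic distribution of $(n\bmod L,\omega(n+1),\dots,\omega(n+k))$ is the product law in Lemma~\ref{lem:blocks}b).
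\end{lemma}
\begin{proof}
Let $\tilde n$ be the largest divisor of $n$ without prime factors $\le y$. Put $\omega(n):=Z_{\tilde n}$, where $Z_1,Z_2,\dots$ are independent Bernoulli variables with mean $\vartheta$. On $[1,X+k]$, the map $n\mapsto\tilde n$ takes each value at most $H:=(1+\log_2(X+k))^y$ times. Its values at $n+1,\dots,n+k$ are pairwise coprime, since $y\ge k$. So they are distinct unless one of them equals $1$, which happens for at most $kH$ integers $n\le X$.

Fix a residue class modulo $L$ and a word of length $k$ with Bernoulli probability $\pi$. Count the $n\le X$ in this class for which $\omega(n+1)\dots\omega(n+k)$ is this word. The expectation of the count is $\pi X/L+O(kH)$. The event for $n$ shares a variable $Z_j$ with at most $k^2H$ of the events, so the variance is at most $k^2HX$. By Chebyshev's inequality and the Borel--Cantelli lemma, the count is almost surely $\pi X/L+o(X)$ along the squares $X$, and then by monotonicity along all $X$.
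\end{proof}

To bound the number of multiples of $G$ we count prime factors. This is the idea of Erd\H{o}s's proof \cite{Erd} that $d(\cM_{[T,2T)})\to0$.

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Choose $\tau>0$ with $(k+1)\tau<\min\{\varepsilon,1/(2kL)\}$, and a finite set $\Pi$ of primes with $\ell:=\sum_{p\in\Pi}1/(p-1)>18/\tau$. The function $\Omega:=\sum_{p\in\Pi}v_p$ is completely additive. Under $m$ it has mean $\ell$ and variance $\sum_{p\in\Pi}p/(p-1)^2\le2\ell$. By Chebyshev's inequality, the periodic sets
\[
T^-:=\{n:\Omega(n)<2\ell/3\}\qquad\text{and}\qquad T^+:=\{n:\Omega(n)\ge4\ell/3\}
\]
have density at most $18/\ell<\tau$. Choose an integer $y\ge k$ such that each of them has at most $\tau X$ elements in $[1,X]$ for all real $X\ge y/k$. Take $\omega$ from Lemma~\ref{lem:colouring} and put
\[
G:=\{n\in(N/k,N]:\ n\notin T^-,\ \omega(n)=1\}.
\]

a)\; If $g\in G$ and $1\le qg\le N$, then $q<k\le y$. So $\omega(qg)=1$ and $\Omega(qg)\ge\Omega(g)$, whence $qg\in G$.

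b)\; For large $N$, the functions $1_G$ and $\omega$ agree at $n+1,\dots,n+k$ for all but at most $N/k+k+k\tau N$ integers $n\in[1,N]$. Since $k\tau<1/(2k)$, the claim follows from Lemma~\ref{lem:colouring}.

c) and d)\; Let $N/k\le X\le Ny/k$. If $g\in G$ and $1\le qg\le X$, then $q<y$ and hence $\omega(qg)=1$. For large $N$, Lemma~\ref{lem:colouring} therefore gives c) in this range.

Now let $X\ge Ny/k$. If $g\in G$ and $q\in\N$, then $qg\in T^+$ or $q\in T^-$. As $X/g\ge y/k$ for all $g\in G$, and $\sum_{g\in G}1/g\le k$, we obtain
\[
\card(\cM_G\cap[1,X])\le\tau X+\sum_{g\in G}\frac{\tau X}{g}\le(k+1)\tau X .
\]
By the choice of $\tau$, this proves c) in the remaining range, and also d).
\end{proof}

\end{document}
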